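\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Corollaryx}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\HH}{\mathrm H}
\newcommand{\DP}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\OS}{\mathrm{OS}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dlog}{dlog}

\title{Integral cohomology rings of moduli spaces of Del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

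\begin{document}

\begin{abstract}
We determine the integral cohomology ring, with its Weyl group action, of the moduli space of geometrically marked Del Pezzo surfaces of every degree. These rings are torsion free. In degree at least two they are generated by cross-ratios, and we give a presentation. In degree one, exactly one further Weyl orbit of generators is needed, and it comes from the M\"obius--Kantor configuration.
\end{abstract}
\maketitle

\section{Introduction}

Let $\DP_d$ be the moduli space of complex, geometrically marked Del Pezzo surfaces of degree $d$, or equivalently of $n=9-d$ ordered points $p_1,\dots,p_n\in\PP^2$ in general position. It has positive dimension for $d=4,3,2,1$. In these cases the Weyl group $W$ of the root system $\Phi_d=D_5,E_6,E_7,E_8$ acts on it by changing the marking.

Bergvall and Gounelas \cite{BG} decomposed $\HH^i(\DP_d,\QQ)$ into irreducible representations of $W$ for $d=3,4$, and Bergvall \cite{Be1} did so for $d=2$. These are computations of characters. They do not determine the torsion, the integral representations or the cup product.

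\subsection{The main result}

We determine all three, for every $d$. For a root system $\Phi$ put
\[
M(\Phi)=\Big\{k\in\ZZ^{\Phi/\pm1}:\ \sum k_\alpha\alpha^2=0\Big\},\qquad
\omega_k=\sum_{\alpha\in\Phi/\pm1}k_\alpha\cot(\alpha)\,d\alpha ,
\]
where roots are viewed as linear forms. Let $\Omega_d$ be the graded ring of meromorphic differential forms generated over $\ZZ$ by the $\omega_k$ with $k\in M(\Phi_d)$. The group $W$ acts on it by permuting the roots.

For $d=1$ one more form is needed. Write $[ijk]=\det(p_i,p_j,p_k)$ and $\zeta=e^{\pi i/3}$. Normalise $p_2=(1,0,0)$, $p_6=(0,1,0)$, $p_3=(0,0,1)$, $p_5=(1,1,1)$, and $p_i=(x_i,y_i,1)$ for the other $i$. Put
\begin{equation}\label{eq:gamma}
\mu=\frac{\bigwedge_{i=1,4,7,8}dx_i\wedge dy_i}{[127][347][567][238][458][168][135][246]},\qquad
\gamma=\Big(\frac{x_4}{y_4}-\bar\zeta\Big)\mu .
\end{equation}
The eight triples are the lines of the M\"obius--Kantor configuration. By the class of a closed $q$-form we always mean its de Rham class divided by $(2\pi i)^q$.

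\begin{Theorem}\label{thm:main}
For $1\le d\le4$ the ring $\HH^*(\DP_d,\ZZ)$ is torsion free, and its subring generated by $\HH^1$ is $W$-equivariantly isomorphic to $\Omega_d$.
\begin{enumerate}
\item We have $\HH^i(\DP_d,\ZZ)=\Omega_d^i$ unless $(d,i)=(1,8)$.
\item The group $\HH^8(\DP_1,\ZZ)$ is generated by $\Omega_1^8$ and the $W$-orbit of the class of $\gamma$. There is an exact sequence of $\ZZ W$-modules
\[
0\to\Omega^8_1\to\HH^8(\DP_1,\ZZ)\to\bigoplus_{\Psi}\ZZ\Psi_1\otimes\ZZ\Psi_2\otimes\ZZ\Psi_3\otimes\ZZ\Psi_4\to0,
\]
where $\Psi=\Psi_1\sqcup\dots\sqcup\Psi_4$ runs over the $11200$ subsystems of type $4A_2$ in $E_8$.
\end{enumerate}
\end{Theorem}

For $d\geq2$ we also find all the relations. If $\Psi\subset\Phi_d$ has type $D_4$, then $M(\Psi)$ is a sublattice of rank two in $M(\Phi_d)$. Let $\mathcal A_d$ be the quotient of the exterior algebra $\Lambda M(\Phi_d)$ by the ideal generated by $\Lambda^2M(\Psi)$ for all such $\Psi$.

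\begin{Theorem}\label{thm:pres}
There are $W$-equivariant ring isomorphisms
\[
\HH^*(\DP_d,\ZZ)\cong\mathcal A_d\quad(d=3,4),\qquad \HH^*(\DP_2,\ZZ)\cong\mathcal A_2/\mathcal A_2^{\geq7}.
\]
The truncation is necessary, as $\mathcal A_2^7\otimes\QQ\ne0$.
\end{Theorem}

\subsection{Some applications}

By the universal coefficient theorem, the known character computations now apply in positive characteristic.

\begin{Corollaryx}
For every prime $p$, the Brauer character of $\HH^i(\DP_d,\FF_p)$ is the restriction of the character of $\HH^i(\DP_d,\QQ)$ to the $p$-regular classes.
\end{Corollaryx}

The ring structure has the following consequence.

\begin{Corollaryx}
Every $\DP_d$ is formal. The algebra $\HH^*(\DP_d,\QQ)$ is generated in degree one if and only if $d\ge2$, and it is quadratic if and only if $d\ge3$.
\end{Corollaryx}
\begin{proof}
Our generators are products of forms $\dlog f$; see Lemma~\ref{lem:units} and \eqref{eq:dlog}. A non-zero logarithmic form is never exact \cite[3.2.13--14]{De}. The generators therefore generate a subalgebra of the de Rham complex which maps isomorphically onto cohomology. The other claims are immediate from the two theorems.
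\end{proof}

\subsection{Betti numbers}

The proof also yields the ranks of the groups. The Poincar\'e polynomials are
\begin{align*}
P_{\DP_3}={}&1+15t+81t^2+185t^3+150t^4,\\
P_{\DP_2}={}&1+35t+490t^2+3485t^3+13174t^4+24920t^5+18375t^6,\\
P_{\DP_1}={}&1+84t+2961t^2+56784t^3+642579t^4+4354756t^5\\
&+17112899t^6+35442456t^7+29837080t^8 .
\end{align*}
We do not claim these numbers as new. The first two polynomials are in \cite{BG,Be1}, and Mangano has counted the split surfaces of degree one over finite fields (see \cite[\S1.4]{Be2}).

\subsection{Sketch of the proof}

The space $\DP_{d-1}$ is obtained from the universal surface over $\DP_d$ by removing the lines, and for $d=2$ also a ramification divisor. We remove these divisors one at a time. Section~\ref{sec:arr} gives conditions under which such a step creates no torsion and needs no new generators in higher degree. Checking them comes down to understanding the loci where several lines meet, which we describe in Section~\ref{sec:conc}. The ramification divisor is a family of genus three curves, but $W(E_8)$ exchanges it with a family of lines.

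The outcome, in Section~\ref{sec:proof}, is that $\HH^1$ generates exactly the subring fixed by a twisted complex conjugation. We account for the remaining classes by a local computation at the M\"obius--Kantor configuration. Section~\ref{sec:rel} treats the relations. No computer calculation is used.

\subsection{Further comments}

The lattice $M(\Phi_d)$ and its identification with the units of $\DP_d$ are due to Hacking, Keel and Tevelev \cite{HKT}, who build on Sekiguchi's $D_4$ cross-ratios. By \cite{Sc,AAPS}, the rational cohomology of $\DP_3$ agrees with that of its tropicalisation, and hence is generated in degree one. As $\DP_4\cong\cM_{0,5}$, the case $d=4$ of both theorems is Arnold's. The blown-up tori used below are those of Naruki \cite{Na} and Looijenga \cite{Lo}, and our induction is a variant of deletion and restriction for arrangements \cite{OT}. The M\"obius--Kantor configuration is known to affect the space of eight points in general \emph{linear} position \cite{Gl,KL}.

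For $d=1$, Theorem~\ref{thm:main} identifies the ring with an explicit ring of forms, but we do not obtain a list of defining relations.

\section{Geometric background}\label{sec:back}

Cohomology has coefficients in $\ZZ$ unless stated otherwise. We use the same symbol for a unit $f$ and for the class of $\dlog f$. Our reference for Del Pezzo surfaces is \cite[Chapters 8, 9]{Do}.

\subsection{Lines}

Normalising four points identifies $\DP_d$ with the complement of a hypersurface in $\Aff^{2n-8}$, and $\DP_5$ with a point. The action of $W$ is defined over $\QQ$. The marking gives the basis $H,E_1,\dots,E_n$ of the Picard group, and $K$ denotes the canonical class.

Let $2\le d\le5$. The \emph{lines}, or $(-1)$-curves, are the $E_i$, the $L_{ij}=H-E_i-E_j$, the conics through five of the points, and for $d=2$ the cubics $T_i=-K-E_i$. Call two lines \emph{adjacent} if their intersection number is $1$. The numbers $\nu$ of lines and $\epsilon$ of adjacent pairs are
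\[
(\nu,\epsilon)=(10,15),\ (16,40),\ (27,135),\ (56,756)\quad\text{for }d=5,4,3,2 .
\]
Distinct non-adjacent lines are disjoint, except for the $28$ \emph{conjugate} pairs $e,\ e'=-K-e$ when $d=2$. Any third line is adjacent to one of $e,e'$ and disjoint from the other.

A \emph{triangle} is a set of three pairwise adjacent lines. There are none for $d\geq4$. For $d=3$ there are $45$, and each adjacent pair lies in one. If $d=2$ and $e_1,e_2,e_3$ is a triangle, then $K+e_1+e_2+e_3$ is a line disjoint from it. Its conjugate $e_4$ is the only line adjacent to all three, and we call $e_1,\dots,e_4$ a \emph{quadruple}. There are $2520$ triangles and $630$ quadruples. The group $W$ is transitive on ordered triangles.

In the universal surface $\cX\to\DP_d$ each line $e$ sweeps out a $\PP^1$-bundle $\cL_e$. The complement of all the $\cL_e$ is $\DP_{d-1}$ if $d\ge3$. For $d=2$ it is $\DP_1\cup R^\circ$, where $R^\circ$ is the ramification divisor of the anticanonical map with the lines removed.

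\subsection{Units}

\begin{Lemma}\label{lem:units}
We have $\HH^1(\DP_d)=\mathcal O^*(\DP_d)/\CC^*\cong M(\Phi_d)$, and the subring generated by $\HH^1(\DP_d)$ is isomorphic to $\Omega_d$. Both isomorphisms are $W$-equivariant.
\end{Lemma}
\begin{proof}
The first claim is in \cite{HKT}; we need it in explicit form. View a root $\alpha=aH-\sum m_iE_i$ as the linear form $\sum m_iz_i$ on $\CC^n$. For $a>0$, let $D_\alpha$ be the determinant which vanishes when there is a curve of degree $a$ with multiplicity at least $m_i$ at each $p_i$. It has degree $am_i$ in $p_i$. Place the points on the nodal cubic $p(z)=(\cos z,\sin z,\sin3z)$. Then
\begin{equation}\label{eq:det}
D_\alpha\big(p(z_1),\dots,p(z_n)\big)=\mathrm{const}\cdot\sin\alpha\prod_{i<j}\sin(z_i-z_j)^{m_im_j}.
\end{equation}
Indeed, forms of degree $a$ restrict to the functions $e^{-3iaz}g(e^{2iz})$, where $g=g_0+\dots+g_{3a}w^{3a}$ and $g_0=(-1)^ag_{3a}$. So for $a\le2$ this is a Vandermonde determinant. For $a=3$ take the equation $F$ of the cubic as a basis vector. As $\nabla F(p(z))$ is a constant multiple of $p(z)\times p'(z)$, one is left with the confluent Vandermonde determinant.

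Thus the $D_\alpha$ are reduced equations for the components of the locus of special position. The units are the monomials in them which have degree zero in each point. We have
\[
\alpha^2+\sum_{i<j}m_im_j(z_i-z_j)^2=3\sum_iam_iz_i^2,
\]
and the forms $z_i^2$, $(z_i-z_j)^2$ are linearly independent. Hence, up to constants, the units pull back exactly to the products $\prod\sin(\alpha)^{k_\alpha}$ with $k\in M(\Phi_d)$. Their logarithmic derivatives are the $\omega_k$.

The rational map $\CC^n\dashrightarrow\DP_d$ is dominant, since a general surface has a nodal anticanonical curve. It is equivariant, since the marked surface is determined by the restriction map from $K^\perp$ to the Jacobian of that curve \cite[\S1]{Lo}. Finally, logarithmic forms inject into cohomology \cite[3.2.13--14]{De}.
\end{proof}

Four singular fibres of a conic bundle define a cross-ratio map $\DP_d\to\cM_{0,4}$. For the pencil of lines through a point, \eqref{eq:det} shows that $\HH^1(\cM_{0,4})$ pulls back to $M(\Psi)$ with $\Psi$ of type $D_4$. Applying $W$, every cross-ratio map gives such a $\Psi$, and every $\Psi$ occurs.

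\subsection{Nodal surfaces of degree one}\label{sec:nodal}

For $\alpha\in\Phi_1$ consider weak Del Pezzo surfaces of degree one, with a $K$-preserving isometry from the standard lattice to the Picard group, on which no class other than $\alpha$ is a $(-2)$-curve. Let $\DP_1^\alpha\supset\DP_1$ be their moduli space. Changing the marking by $w\in W$ gives $\DP_1^\alpha\cong\DP_1^{w\alpha}$.

If $\alpha\cdot E_8>0$, then $E_8$ is a $(-1)$-curve on each such surface, and contracting it gives a Del Pezzo surface of degree two. This works in families and is inverted by blowing up. It therefore identifies $\DP_1^\alpha$ with an open subset of the universal surface over $\DP_2$. If $\alpha\cdot E_8=2$ we get $\DP_1\cup R^\circ$. If $\alpha=e-E_8$ we get $\DP_1\cup\cL_e^\circ$, where $\cL_e^\circ$ is $\cL_e$ with the other lines removed. As $W$ is transitive on roots,
\begin{equation}\label{eq:swap}
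(\DP_1\cup R^\circ,\,R^\circ)\cong(\DP_1\cup\cL_e^\circ,\,\cL_e^\circ)\quad\text{over }\QQ .
\end{equation}

The divisors $\DP_1^\alpha\setminus\DP_1$ define valuations $\mathrm{ord}_\alpha$, which $W$ permutes. If $\alpha\cdot H>0$ this is the order along $D_\alpha=0$. If $\alpha=\pm(E_i-E_j)$ it is the order along the blow-up of the diagonal $p_i=p_j$. By transitivity, $\mathrm{ord}_\alpha=\mathrm{ord}_{-\alpha}$ for every root.

\section{Hyperplane and toric arrangements}\label{sec:arr}

\subsection{Removing divisors}

If $X$ is defined over $\mathbb R$, let $\sigma$ act on $\HH^q(X)$ as $(-1)^q$ times complex conjugation. This ring involution commutes with residues along real divisors and fixes the classes of real units. We write $P^-_X$ for the Poincar\'e polynomial of its $(-1)$-eigenspace.

\begin{Definition}
A smooth variety $X$ is \emph{pure} if each $\HH^q(X)$ is torsion free of Hodge type $(q,q)$, and $\HH^*(X,A)\to\HH^*(V,A)$ is injective for all dense Zariski open $V$ and all abelian groups $A$.

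It is \emph{good} if moreover it is connected and defined over $\mathbb R$, and $\HH^*(X)^\sigma$ is the subring generated by $\HH^1(X)$. A real subvariety $Z\subset X$ is \emph{well placed} if it is good and $\HH^1(X)\to\HH^1(Z)$ is surjective.
\end{Definition}

A Zariski locally trivial $\Aff^1$-bundle over a pure variety is pure, since any dense open subset contains a local section. A real such bundle over a good variety is good.

\begin{Lemma}\label{lem:one}
Let $Z\subset X$ be a smooth divisor, with $X$ and $Z$ pure. Then $X\setminus Z$ is pure, and there are exact sequences
\begin{equation}\label{eq:ses}
0\to\HH^q(X)\to\HH^q(X\setminus Z)\to\HH^{q-1}(Z)(-1)\to0 .
\end{equation}
Suppose also that $X$ is good, that $Z$ is real and connected, and that $\HH^*(X)^\sigma\to\HH^*(Z)^\sigma$ is onto, as happens when $Z$ is well placed. Then $X\setminus Z$ is good.
\end{Lemma}
\begin{proof}
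As $X\setminus Z$ is dense, the Gysin sequence with any coefficients breaks into short exact sequences. This gives \eqref{eq:ses}, torsion freeness and the Hodge type.

A dense open $V\subset X\setminus Z$ has the form $V'\setminus Z$, with $V'\subset X$ open and $V'\cap Z$ dense in $Z$. If a class vanishes on $V$, its residue vanishes on $V'\cap Z$ and hence on $Z$. The class then comes from $X$, so it is zero.

For the last claim choose $u\in\HH^1(X\setminus Z)$ with residue $1$. The involution $\sigma$ is unipotent on this lattice, hence trivial. The residue of an invariant class $x$ is the restriction of some $y\in\HH^*(X)^\sigma$, and then $x-uy\in\HH^*(X)^\sigma$.
\end{proof}

\begin{Lemma}\label{lem:many}
Let $X$ be good, and let $Y_1,\dots,Y_r$ be distinct divisors in $X$. Suppose that every non-empty scheme-theoretic intersection of some of them is smooth and well placed. Then $X\setminus\bigcup Y_i$ is good. Its $\HH^1$ is an extension of the group $\ZZ^r$ of residues by $\HH^1(X)$.
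\end{Lemma}
\begin{proof}
By induction the lemma applies to $X'=X\setminus\bigcup_{i<r}Y_i$ and to $Y_r\cap X'$. The non-empty traces $Y_i\cap Y_r$ are reduced and irreducible, so $\HH^1(X')\to\HH^1(Y_r\cap X')$ is onto. Now apply Lemma~\ref{lem:one}.
\end{proof}

In particular, complements of real hyperplane arrangements are good, with $P^-=0$.

\subsection{Blown-up tori}\label{sec:tori}

For a root system $\Psi$ let $\OS(\Psi)$ be the Orlik--Solomon ring, generated by the forms $e_\alpha=\dlog\alpha$, and let $\PP_\Psi$ be the projectivised complement of the root hyperplanes. We will use the following fact.
\begin{equation}\label{eq:chamber}
\text{The top degree of $\OS(\Psi)$ is spanned by the $e_\Pi=\textstyle\prod_{\alpha\in\Pi}e_\alpha$, for $\Pi$ a simple system.}
\end{equation}
Indeed, a simplicial cone $\{\beta_i>0\}$ cut out by roots is a union of chambers, and the form $\bigwedge\dlog\beta_i$ of an oriented simplicial cone is additive under subdivision (see \cite{BV}).

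Now let $\Psi$ be $D_4$ or $E_6$. Let $T_\Psi$ be the complement of the hypertori $\chi(\alpha)=1$ in $T=\mathrm{Hom}(\ZZ\Psi,\CC^*)$. Let $T'_\Psi=T_\Psi\sqcup\PP_\Psi$ be the complement of their strict transforms in the blow-up of $T$ at the identity.

The group $\HH^1(T_\Psi)$ is generated by the characters and the classes $u_\alpha$ of $1-\chi(\alpha)$. Along $\PP_\Psi$ these have residues $0$ and $1$ respectively. So $\HH^1(T'_\Psi)$ is generated by the characters and the differences $u_\alpha-u_\beta$. On $\PP_\Psi$ these restrict to $0$ and to $e_\alpha-e_\beta$.

\begin{Proposition}\label{prop:torus}
The variety $T'_{E_6}$ is good, with $P^-=320t^6$ and
\[
P=1+41t+670t^2+5545t^3+24334t^4+53414t^5+46235t^6 .
\]
\end{Proposition}
\begin{proof}
Put $\Psi=E_6$. Complements of toric arrangements are pure, by Lemma~\ref{lem:one} and induction on the dimension and on the number of connected hypertori. The Leray spectral sequence of $T_\Psi\subset T$ has
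\[
E_2^{p,q}=\bigoplus_Z\HH^p(Z)\otimes\OS^q(\Psi_Z).
\]
Here $Z$ runs over the codimension $q$ components of intersections of hypertori, and $\Psi_Z$ consists of the roots which are trivial on $Z$. The sequence degenerates over $\QQ$ by weights, and hence over $\ZZ$ (cf.\ \cite{Lo,CD}). Let $x\in\HH^p(T)$ and let $\Pi$ be a set of $q$ independent roots. The leading term of $x\prod_{\alpha\in\Pi}u_\alpha$ is $\sum_Z x|_Z\otimes e_\Pi$, summed over the components $Z$ of the subgroup cut out by $\Pi$. Each map $\HH^*(T)\to\HH^*(Z)$ is onto.

Fix $Z$ and a simple system $\Pi$ of $\Psi_Z$. The parabolic subsystem $\Psi^\flat=\QQ\Psi_Z\cap\Psi$ has at most one component which is not of type $A$. By Borel--de Siebenthal theory, $\ZZ\Psi^\flat/\ZZ\Psi_Z$ is cyclic and $Z$ defines a faithful character of it. Its order $m$ is a coefficient of a highest root. So $m\le3$, and $m=3$ only for the $40$ subsystems of type $3A_2$.

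If $m=1$, then $\Pi$ cuts out $Z$ alone. By \eqref{eq:chamber}, leading terms of products of units span the summand of $Z$. If $m=2$, then $\Pi$ cuts out $Z$ and a component with $m=1$, so the same holds. If $m=3$ we get two conjugate points $Z,\bar Z$ and the identity. We thus obtain the diagonal in the sum of the two copies of $\OS^6(3A_2)\cong\ZZ^8$, which is the $\sigma$-invariant part. Hence $T_\Psi$ is good, with $P^-=40\cdot8\,t^6$.

Let $u$ be one of the $u_\alpha$, and let $C$ be the subring generated by $\HH^1(T'_\Psi)$. For $y\in C$ the residue of $uy$ is $y|_{\PP_\Psi}$. So the residue map is onto with any coefficients, and the cohomology of $T'_\Psi$ injects into that of $T_\Psi$. Thus $T'_\Psi$ is pure, with the same $P^-$.

An invariant class on $T'_\Psi$ has the form $x+uy$ with $x,y\in C$ and $y|_{\PP_\Psi}=0$. By the Orlik--Solomon presentation, $y$ lies in the ideal of $C$ generated by the characters $\chi(\beta_0)$ and by the products $\prod_{i\geq1}(u_{\beta_i}-u_{\beta_0})$, where $\beta_0,\dots,\beta_k$ are dependent roots. Each such generator $g$ satisfies $u_{\beta_0}g=0$, because this class is pulled back from an affine variety of dimension less than its degree. Hence $ug=(u-u_{\beta_0})g\in C$, and $T'_\Psi$ is good.

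The components with $m>1$ have types $4A_1$, $A_3+2A_1$, $A_5+A_1$, $3A_2$, and there are $135$, $270$, $36$, $80$ of them. Adding their contributions to those of the hyperplane arrangement gives $P_{T_\Psi}=\sum c_qt^q(1+t)^{6-q}$, where
\[
(c_q)=(1,36,510,3600,13224,23904,17280).
\]
It remains to subtract $tP_{\PP_\Psi}=t(1+4t)(1+5t)(1+7t)(1+8t)(1+11t)$.
\end{proof}

\section{Concurrent lines}\label{sec:conc}

For a triangle or a quadruple, the scheme-theoretic intersection of the corresponding divisors $\cL_e$ embeds in the base. We call it the \emph{concurrency locus}.

\subsection{Cubic surfaces}

\begin{Lemma}\label{lem:eck}
The concurrency locus $\cE_\theta\subset\DP_3$ of a triangle $\theta$ is well placed and isomorphic to $\PP_{D_4}$, so that $P_{\cE_\theta}=(1+3t)^2(1+5t)$. For $\theta'\ne\theta$, the scheme $\cE_\theta\cap\cE_{\theta'}$ is a smooth, well placed divisor in $\cE_\theta$. Moreover:
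\begin{enumerate}
\item for the $12$ triangles $\theta'$ sharing a line with $\theta$, it has $P=(1+3t)(1+5t)$ and $P^-=0$;
\item for the other $32$, it has $P=1+7t+14t^2$ and $P^-=2t^2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Take $\theta=\{L_{12},L_{34},L_{56}\}$. The determinant of these three lines defines a smooth divisor. On three concurrent lines choose affine coordinates such that three points, one on each line, are collinear exactly when their coordinates sum to zero. After translation, the three pairs of points have coordinates $(0,a)$, $(0,b)$ and $(s,s+c)$, unique up to a common scalar. General position means that
\[
a,\quad b,\quad c,\quad s+(\text{any subsum of }a,b,c),\quad 2s+a+b+c
\]
are non-zero. These are the positive roots of $D_4$.

The lines from $p_1$ to $p_2,p_3,p_4,p_5$ meet $L_{34}$ at $\infty,0,b,-s$. So their cross-ratios restrict to the ratios of roots in a subsystem $A_2$. Applying $W(D_4)$, we obtain every $A_2$ in this way. Hence $\cE_\theta$ is well placed.

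The stabiliser of $\theta$ is transitive on the triangles of each kind. For $\theta'=\{L_{12},L_{35},L_{46}\}$ the concurrency equation is $b+c=0$. This plane carries the arrangement $B_3$, which proves (1).

For $\theta'=\{L_{13},L_{45},L_{26}\}$ the equation is the smooth quadric $(s+b)(s+a+c)=ab$. Parametrise it by
\[
(a,b,c,s)=\big(-xy,\ 1,\ (1-x)(1-y),\ x-1\big).
\]
The locus becomes the complement in $\{x,y\ne0,1\}$ of the three graphs $y=x$, $y=(x-1)/x$ and $y=1/(1-x)$. Up to sign, the functions $x$, $y$, $1-x$, $1-y$, $x-y$, $xy-x+1$ and $xy-y+1$ are restrictions of roots. So restriction is onto on $\HH^1$.

Any two of the graphs meet transversally, at $x=y=\zeta$ and at $x=y=\bar\zeta$. Remove the graphs in turn. The first is $\cM_{0,4}$. The other two become $\PP^1\setminus\{0,1,\infty,\zeta,\bar\zeta\}$, whose invariant $\HH^1$ is spanned by the restrictions of $x$, $1-x$ and $x-y$. Lemma~\ref{lem:one} now gives (2).
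\end{proof}

\subsection{Surfaces of degree two}

For conjugate lines $e,e'$ let $B=\cL_e\cap\cL_{e'}$. This is a double cover of $\DP_2$.

\begin{Lemma}\label{lem:B}
We have $B\cong T'_{E_6}$. Let $\Sigma$ be a set of lines adjacent to $e$ whose differences span $\langle e,e'\rangle^\perp$. Then $\HH^1(B)$ is generated by $\HH^1(\DP_2)$ and the restrictions of the functions on $\cL_e$ with divisor $(\cL_m-\cL_{m'})|_{\cL_e}$, for $m,m'\in\Sigma$.
\end{Lemma}
\begin{proof}
The isomorphism is Looijenga's \cite[\S1]{Lo}, and we recall it in coordinates. Let $e=L_{12}$. Write the conic $e'$ as $\{(x:x^2:1)\}$, with $p_3$ at $x=0$ and the chosen point of $e\cap e'$ at $x=\infty$. Let $x_4,\dots,x_7$ be the parameters of $p_4,\dots,p_7$. Then $p_j=(1:z_j:\lambda)$ for $j=1,2$. The data $(\lambda;x_i,z_j)$ are unique up to the action of $\CC^*$ with weights $(-1;1,\dots,1)$. They thus define a point of the blow-up of $\Aff^6$ at $(1,\dots,1)$, lying over $(1-\lambda x_i,1-\lambda z_j)$.

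For $\lambda\neq0$ let $\chi:\langle e,e'\rangle^\perp\to\Pic^0(e+e')=\CC^*$ be the restriction map. The six numbers above are its values on the basis $E_i-E_3$, $H-E_j-2E_3$ of this $E_6$-lattice. General position means that they are non-zero and that $(1-\chi(\alpha))/\lambda\ne0$ for all roots $\alpha$ of $E_6$. Hence $B\cong T'_{E_6}$.

The covering involution $\iota$ inverts $\chi$. By Section~\ref{sec:tori}, $f/\iota^*f$ is a character for every unit $f$ on $B$. For the function $g$ attached to $m,m'$, the quotient $g/\iota^*g$ is the ratio of the values of $g$ at the two nodes, which is $\chi(m-m')^{\pm1}$. After multiplying $f$ by powers of such functions we may therefore assume $f=\iota^*f$. Then $f$ comes from $\DP_2$.
\end{proof}

The concurrency locus $Z_3\subset\DP_2$ of a triangle is the preimage of $\cE_\theta$ under a smooth map $\DP_2\to\DP_3$. It will be treated in Section~\ref{sec:proof}. We turn to quadruples.

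\begin{Lemma}\label{lem:Z4}
The concurrency locus $Z_4\subset\DP_2$ of a quadruple is smooth and well placed. It has $P=(1+3t)(1+5t)(1+7t)(1+8t)$ and $P^-=0$.
\end{Lemma}
\begin{proof}
\emph{Smoothness.} A point of $Z_3$ is a cubic $x_0^2x_1+f(x_1,x_2,x_3)=0$, with Eckardt point $(1:0:0:0)$, together with a point $p_7$ off its lines. The fourth line is the tangent plane section at $p_7$. So $Z_4$ is cut out in $Z_3$ by the polar $2x_0x_1$. Here $x_1\neq0$, and $x_0=0$ is a smooth curve on each cubic.

\emph{A model.} Take seven distinct points $a_1,a_2,a_3,b_1,\dots,b_4\in\PP^1$. Let $X'$ be the blow-up of $\PP^1\times\PP^1$ at the points $(a_i,a_i)$ and at the points $(b_k,b_l)$ with $k\le2<l$. Denote the exceptional curves by $F_i$ and $G_{kl}$, and the two rulings by $f_1,f_2$. The curves $x=b_1$, $x=b_2$, $y=b_3$, $y=b_4$ become disjoint $(-2)$-curves $r_1,\dots,r_4$. The diagonal becomes a $(-1)$-curve $E$, which meets $F_i$ at $a_i$ and $r_k$ at $b_k$.

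Contracting $E$ gives a surface $X$ with four concurrent $(-1)$-curves whose sum is $-2K_X$. So $-K_X$ is nef. It is ample unless one of the roots orthogonal to these four curves is effective. Up to sign these twelve roots are
\begin{gather*}
F_i-F_j,\qquad 2f_1+2f_2-G_{13}-G_{14}-G_{23}-G_{24}-F_i-F_j-2F_h,\\
f_1+f_2-F_i-F_j-G_{13}-G_{24},\qquad f_1+f_2-F_i-F_j-G_{14}-G_{23},
\end{gather*}
where $\{i,j,h\}=\{1,2,3\}$. The first is never effective. Let $V\subset\mathrm{PGL}_2$ be the Klein four-group permuting the $b_k$. The other three roots are effective exactly when $a_i=ga_j$, for $g=(12)(34)$, $(14)(23)$, $(13)(24)$ in $V$ respectively. For the second root, use the pencil spanned by $(x-b_1)(x-b_2)(y-a_h)^2$ and $(x-a_h)^2(y-b_3)(y-b_4)$. For the last two, put $a_i=0$ and $a_j=\infty$, and use the pencil $y=\kappa x$.

Conversely, take a surface in $Z_4$ and blow up the point of concurrency. The only $(-2)$-curves are the four strict transforms $r_k$. Since $W$ is transitive on ordered quadruples, we can fix classes $f_1,f_2,F_i,G_{kl}$ as above in the standard lattice. The $F_i$ and $G_{kl}$ are non-negative on all $r_k$, so they are disjoint $(-1)$-curves. Contracting them gives $\PP^1\times\PP^1$, because $f_1-f_2$ is not in the span of the $r_k$. The seven disjoint curves $F_i,r_k$ meet $E$ in distinct points. Hence $Z_4$ is the complement in $\cM_{0,7}$ of the nine divisors $a_i=ga_j$ with $1\neq g\in V$.

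\emph{Goodness.} Let $Y_m$ be the $m$-th fibre power of $\cM_{0,5}\to\cM_{0,4}$, which is a hyperplane complement. Then $Z_4$ is the complement in $Y_3$ of the twelve divisors $a_i=ga_j$ with $g\in V$. Let $C\subset Y_1$ be the curve on which $a$ is fixed by a given involution in $V$. It is parametrised by $a=\infty$, $b=(s,-s,1,-1)$ with $s\ne0,\pm1$, and it is well placed in $Y_1$.

The group $V$ has no common fixed point, and its involutions have derivative $-1$ at their fixed points. So all non-empty intersections of the twelve divisors are smooth, and they are copies of $Y_2$, $Y_1$, $C\times_{\cM_{0,4}}Y_1$ or $C$. The third is again a line complement. All are well placed with $P^-=0$, so Lemma~\ref{lem:many} applies. There are $12,16,18,12$ copies, with M\"obius numbers of absolute value $1,2,1,6$. By \eqref{eq:ses},
\[
P_{Z_4}=(1+2t)\big[(1+3t)^3+12t(1+3t)^2+32t^2(1+3t)\big]+18t^2(1+3t)^2+72t^3(1+3t),
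\]
which factors as stated.

\emph{Units.} Put $a_1=0$ and $a_2=\infty$. The pencil $y=\kappa x$ is orthogonal to $E$, so it is a conic bundle on $X$. Its singular fibres lie at $\kappa=0,\infty$ and $\kappa=b_l/b_k$ for $k\le2<l$. Their cross-ratios are restrictions of units of $\DP_2$. Among them are the cross-ratios of $(a_1,a_2,b_1,b_2)$, and the equation $1-b_2b_3/b_1b_4$ of one of the nine divisors.

Contracting $F_1,F_2$ on $X'$ gives the resolved Cayley cubic, whose automorphisms permute the $r_k$ arbitrarily. The induced isometries of $\Pic X'$ fix $F_1$, $F_2$ and $E=-K-\frac12\sum r_k$. We may therefore permute the $b_k$ in the previous paragraph, and we may clearly permute the $a_i$. We obtain equations for all nine divisors, and the cross-ratios of all $(a_i,a_j,b_k,b_l)$.

These cross-ratios generate the units of $\cM_{0,7}$. Indeed, a unit has the same total degree in the factors $a_i-a_j$ as in the factors $b_k-b_l$, so both kinds can be cancelled. The exponents of the $a_i-b_k$ then form a matrix with zero row and column sums, and such matrices are generated by those supported on $2\times2$ submatrices.
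\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Removing the lines}

\begin{Proposition}\label{prop:ind}
Let $2\le d\le5$ and let $S\subset\DP_d$ be a good subvariety with $\Pic S=0$. If $d=2$, assume that $S=\DP_2$. Suppose that each concurrency locus in $S$ is empty or is smooth and well placed. Then the complement $U$ of all the lines in $\cX|_S$ is good. If $d=2$, then $\cL_e^\circ$ is well placed in $\DP_1\cup\cL_e^\circ$.
\end{Proposition}
\begin{proof}
For a set $\Sigma$ of lines, let $U(\Sigma)$ be their complement in $\cX|_S$. Start with $\Sigma=\{E_1,E_2,L_{12},\dots,L_{1n}\}$. Contracting the $L_{1j}$ turns the pencil of lines through $p_1$ into a $\PP^1$-bundle over $S\times\PP^1$, and $U(\Sigma)$ is the complement of a section and a fibre. So $U(\Sigma)$ is an $\Aff^1$-bundle over $S\times\Aff^1$, and it is good.

\emph{Step 1: the order.} Add to $\Sigma$ first the remaining $E_j$, then the remaining $L_{ij}$, then the conics, and finally the cubics. When a line $l$ is about to be added, let $\Sigma_l$ be the set of lines of $\Sigma$ adjacent to it. We claim:
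\begin{enumerate}
\item[(a)] the lines of $\Sigma$ disjoint from $l$ span the lattice $l^\perp$;
\item[(b)] $\Sigma_l$ is non-empty, and can be ordered so that each member after the first is disjoint from an earlier one;
\item[(c)] if $\Sigma$ contains the conjugate $l'$, the differences of members of $\Sigma_l$ span $\langle l,l'\rangle^\perp$.
\end{enumerate}
If $l=E_j$, then $\Sigma_l=\{L_{1j}\}$, and the other initial lines span $l^\perp$. If $l=L_{ij}$, then $l^\perp$ is spanned by $L_{1i}$, $L_{1j}$ and the $E_k$ with $k\ne i,j$. For (b) put $E_i$ first. Condition (c) is void in these two cases.

Let $l$ be a conic, say through $p_1,\dots,p_5$. Then $l^\perp$ is spanned by the $L_{ij}$ with $i,j\le5$ and the $E_k$ with $k>5$. For (b) put $E_1,\dots,E_5$ first. For (c) use $E_i-E_j$ with $i,j\le5$, $L_{16}-L_{17}$ and $L_{16}-E_2$.

Let $l$ be a cubic, say $T_7$. The lines $L_{ij}$ and the conics on $p_1,\dots,p_6$ span $E_7^\perp$. Their conjugates lie in $\Sigma$, which gives (a). The set $\Sigma_l$ consists of all $27$ lines disjoint from $E_7$. This gives (c), and also (b) with $E_1,\dots,E_6$ first.

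\emph{Step 2: $\cL_l\cap U(\Sigma)$ is good.} The members of $\Sigma_l$ define sections of $\cL_l\to S$. Remove them in the order (b), skipping any section which coincides with an earlier one. After the first we have an $\Aff^1$-bundle over $S$.

What remains of a later section $m$ is $S$ minus the concurrency loci of the triangles $\{l,m,m'\}$ with $m'$ earlier. Two of these divisors meet only in the locus of a quadruple, and no three meet. So what remains is good by Lemma~\ref{lem:many}. Let $m_0$ be an earlier section disjoint from $m$. As $\Pic S=0$, there is a function on $\cL_l$ with divisor $m'-m_0$. On $m$ it restricts to an equation for the locus of $\{l,m,m'\}$. Hence what remains of $m$ is well placed, and Lemma~\ref{lem:one} lets us remove it.

If $l'\in\Sigma$, we finally remove $B=\cL_l\cap\cL_{l'}$. It is disjoint from the sections. It is well placed by (c), Lemma~\ref{lem:B} and Proposition~\ref{prop:torus}.

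\emph{Step 3: $\cL_l\cap U(\Sigma)$ is well placed in $U(\Sigma)$.} Modulo $\HH^1(S)$, a class in its $\HH^1$ is determined by its divisor of residues, which has degree zero on $l$. This divisor is cut out by a combination of lines of $\Sigma$ whose class lies in $l^\perp$. By (a), we can make that class zero by adding a combination of lines of $\Sigma$ disjoint from $l$. As $\Pic S=0$, the result is the divisor of a unit on $U(\Sigma)$, and this unit has the required residues.

By Lemma~\ref{lem:one}, $U(\Sigma\cup\{l\})$ is good, and the induction continues. For $d=2$ and the last line $e$, Step 3 shows that $\cL_e^\circ$ is well placed in $U(\Sigma)$. It is then well placed in the open subset $\DP_1\cup\cL_e^\circ$.
\end{proof}

Suppose that no concurrency locus is all of $S$. Adding up the sequences \eqref{eq:ses} used in the proof gives
\begin{equation}\label{eq:count}
P_U=P_S\cdot\big(1+(\nu-n-1)t+(\epsilon-\nu+1)t^2\big)+t^2\sum P_B+t^3\sum P_{Z}+t^4\sum P_{Z'} .
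\end{equation}
The sums run over the conjugate pairs, the loci $Z$ of triangles and the loci $Z'$ of quadruples. If $S=\cE_\theta$, one omits $\theta$ and lowers $\epsilon$ by one. The same formula holds for $P^-$. In all cases the residues along the lines give an exact sequence
\begin{equation}\label{eq:N}
0\to\HH^1(S)\to\HH^1(U)\to N\to0,\qquad N=\ker(\ZZ^{\text{lines}}\to\Pic).
\end{equation}

\subsection{The subring generated by units}

Apply Proposition~\ref{prop:ind} to $S=\DP_5,\DP_4,\DP_3$ in turn, using Lemma~\ref{lem:eck} in the last case. We find that $\DP_4,\DP_3,\DP_2$ are good with $P^-=0$, and that
\begin{equation}\label{eq:P2}
\begin{gathered}
P_{\DP_3}=(1+5t+6t^2)(1+10t+25t^2),\\
P_{\DP_2}=P_{\DP_3}\cdot(1+20t+109t^2)+45t^3P_{\cE_\theta}.
\end{gathered}
\end{equation}
Next take $S=\cE_\theta$, so that $U=Z_3$. By Lemma~\ref{lem:eck}, $Z_3$ is good, with
\[
P_{Z_3}=1+31t+367t^2+2057t^3+5432t^4+5488t^5,\qquad P^-_{Z_3}=64t^5 .
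\]
Comparing \eqref{eq:N} for $\DP_3$ and for $\cE_\theta$ shows that $Z_3$ is well placed in $\DP_2$.

In view of Lemma~\ref{lem:Z4} we may now take $S=\DP_2$. So $\DP_1\cup R^\circ$ is good, and by \eqref{eq:swap} the divisor $R^\circ$ is well placed in it. By Lemma~\ref{lem:one}, $\DP_1$ is good. Step 2 of the proof gives
\[
P_{R^\circ}=P_{\cL_e^\circ}=(1+26t)P_{\DP_2}+tP_B+135t^2P_{Z_3}+45t^3P_{Z_4},
\]
and with \eqref{eq:count} we obtain
\[
P_{\DP_1}=(1+49t+727t^2)P_{\DP_2}+29t^2P_B+2655t^3P_{Z_3}+675t^4P_{Z_4}.
\]
In the same way,
\begin{equation}\label{eq:minus}
P^-_{\DP_1}=(29\cdot320+2655\cdot64)\,t^8=11200\cdot16\,t^8 .
\end{equation}
Together with Lemma~\ref{lem:units}, this proves everything in Theorem~\ref{thm:main} except (2). It also shows that $1-\sigma$ identifies $\HH^8(\DP_1)/\Omega_1^8$ with the $W$-lattice $\Gamma=(1-\sigma)\HH^8(\DP_1)$, which has rank $11200\cdot16$.

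\subsection{The M\"obius--Kantor form}

We first show that the class of $\gamma$ is integral. For affine functions $A,B,C$ of $(x,y)$ we have
\begin{equation}\label{eq:three}
\dlog\frac AC\wedge\dlog\frac BC=\det(A,B,C)\,\frac{dx\wedge dy}{ABC}.
\end{equation}
Up to sign, the three brackets in \eqref{eq:gamma} which contain $p_7$ have determinant $G=x_4y_1-y_4$. Those which contain $p_8$ have determinant $G'=(y_4-1)x_1+x_4-y_4$. As functions of $p_1$, the three expressions $G$, $G'$, $[135]$ have determinant $\pm Q$, where $Q=x_4^2-x_4y_4+y_4^2-y_4$. With $\xi=x_4/y_4$ we have $Q/y_4=y_4(\xi-\zeta)(\xi-\bar\zeta)-1$. It follows that $\pm\gamma$ is the wedge product of the forms $\dlog f$, for $f$ running through
\begin{equation}\label{eq:dlog}
\frac{[127]}{[567]},\quad\frac{[347]}{[567]},\quad\frac{[238]}{[168]},\quad\frac{[458]}{[168]},\quad\frac{G}{[135]},\quad\frac{G'}{[135]},\quad\xi-\zeta,\quad\frac Q{y_4}.
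\end{equation}
The form $\gamma$ is regular on $\DP_1$, because $y_4=\pm[234]$. By \eqref{eq:dlog}, its class in $\HH^8(\DP_1,\CC/\ZZ)$ vanishes on a dense open subset. As $\DP_1$ is pure, $\gamma$ is integral. Moreover $\sigma$ replaces $\zeta$ by $\bar\zeta$, so
\[
\eta:=(1-\sigma)\gamma=\sqrt{-3}\,\mu\in\Gamma .
\]

\emph{Poles.} The eight roots $H-E_i-E_j-E_k$ given by the triples form a simple system $\Pi$ of a subsystem $\Psi$ of type $4A_2$. Each point lies in three triples. So, up to sign, $\mu$ is the quotient by the invariant volume form of $\mathrm{PGL}_3$ of a top form on $(\PP^2)^8$ whose divisor is minus the sum of the eight brackets. Blowing up a diagonal $p_i=p_j$ adds one to the order of a top form, and at most one bracket vanishes there. Hence $\mathrm{ord}_\alpha(\eta)\ge0$ for $\alpha\notin\pm\Pi$.

\emph{The local picture.} Let $o$ be the configuration of eight of the nine flexes of a smooth cubic, labelled so that the collinear triples are our eight. Its blow-up is a weak Del Pezzo surface whose $(-2)$-curves are given by $\Pi$. So near $o$, the space $\DP_1$ is the complement of the twelve divisors $D_\alpha=0$ with $\alpha\in\Psi$ positive.

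Near $o$ use the chart $p_4=(\xi,1,z)$, in which $[246]=\pm z$ and $Q$ becomes $\xi^2-\xi+1-z$. Eliminate $p_7$, $p_8$ and $p_1$ in turn as above, taking a double residue in \eqref{eq:three} each time. This leaves the form $\pm\sqrt{-3}\,d\xi\wedge dz/(zQ)$. Hence the eight brackets are local coordinates at $o$. As $2\zeta-1=\sqrt{-3}$, the iterated residue of $\eta$ at $o$ is $\pm1$.

Let $\alpha,\beta\in\Pi$ span an $A_2$. On $D_\alpha=0$ the conic determinant $D_{\alpha+\beta}$ equals $D_\beta$ times a local unit, and the same holds with $\alpha$ and $\beta$ exchanged. After multiplying the coordinates by units, the twelve divisors thus become the root hyperplanes of $\Psi$. Restriction to a small ball around $o$ gives a map
\[
\rho:\HH^8(\DP_1)\to\OS^8(\Psi)\cong\ZZ^{16},\qquad\rho(\eta)=\pm e_\Pi .
\]

The map $\rho$ is $W(\Psi)$-equivariant. To see this, take a triple $ijk$ and choose coordinates with $p_i=(1:0:0)$, $p_j=(0:1:0)$ and $p_k=(1:1:\varepsilon)$. The corresponding reflection applies the Cremona transformation
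\[
(x,y)\mapsto\Big(\frac{x}{\varepsilon x-1},\frac{y}{\varepsilon y-1}\Big)
\]
to the other five points. At $\varepsilon=0$ this is a projective transformation fixing $p_i,p_j,p_k$. So the reflection extends holomorphically near $o$ and fixes $o$. It permutes the twelve divisors as it permutes the roots.

If $w\Psi\ne\Psi$, then by Section~\ref{sec:nodal} the form $w\eta$ has poles along at most seven of the twelve hyperplanes. Their complement has no $\HH^8$, so $\rho(w\eta)=0$.

\emph{Conclusion.} Let $w$ run over coset representatives for the stabiliser of $\Psi$, and consider
\[
(\rho\circ w^{-1})_w:\Gamma\to\OS^8(\Psi)^{\oplus11200}.
\]
By the above and \eqref{eq:chamber}, this map is already onto on $\ZZ W\cdot\eta$. By \eqref{eq:minus} both sides are lattices of the same rank, so it is an isomorphism. Thus $\Gamma=\ZZ W\cdot\eta$, and $\Gamma$ is the direct sum of the translates of $\ZZ W(\Psi)\cdot\eta\cong\OS^8(\Psi)$.

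The rule $e_\alpha e_\beta\mapsto\alpha+\beta$, for a fixed simple system $\alpha,\beta$, extends to a $W(A_2)$-isomorphism $\OS^2(A_2)\cong\ZZ A_2$. This identifies $\ZZ W(\Psi)\cdot\eta$ with $\bigotimes\ZZ\Psi_i$, taking $\eta$ to the product of the four highest roots.

The stabiliser of $\Psi$ is $W(\Psi)\rtimes\mathrm{GL}_2(\FF_3)$, where $\mathrm{GL}_2(\FF_3)$ permutes the eight points as it permutes $\FF_3^2\setminus0$. Order each triple $\{v:\det(v,v_0)=1\}$ cyclically by translation by $v_0$. An element of $\mathrm{GL}_2(\FF_3)$ preserves all eight cyclic orders or reverses all of them, so it fixes $\eta$. It also fixes the product of the highest roots. The identification is therefore equivariant for the whole stabiliser, which proves (2). \qed

\section{Proof of Theorem \ref{thm:pres}}\label{sec:rel}

Since $\HH^2(\cM_{0,4})=0$, Theorem~\ref{thm:main} gives equivariant surjections $\mathcal A_d\to\HH^*(\DP_d)$ for $d\geq2$. For a graded group $A$ write $A\le\sum c_qt^q$ if each $A^q$ can be generated by $c_q$ elements. As the cohomology is torsion free, it suffices to prove $\mathcal A_d\le P_{\DP_d}$ in the relevant degrees.

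\subsection{The ring of a fibre}

Let $X$ be a surface of degree $d\in\{3,4,5\}$, and let $N$ be as in \eqref{eq:N}. For each \emph{conic class} $c$, meaning the fibre class of a conic bundle, let $N_c\subset N$ be spanned by the differences of the singular fibres. Put
\[
\mathcal F_d=\Lambda N/(\Lambda^2N_c:\ c\text{ a conic class}).
\]
Arnold's presentation says that $\mathcal F_5=\mathcal A_4=\HH^*(\cM_{0,5})$.

Filter $\mathcal A_{d-1}$ by the number of factors which do not come from $\mathcal A_d$. The relation for the cross-ratio of three singular fibres $A,B,C$ and the fibre through the new point has leading term $(A-B)(B-C)$. Hence
\begin{equation}\label{eq:gr}
\mathrm{gr}\,\mathcal A_{d-1}\text{ is a quotient of }\mathcal A_d\otimes\mathcal F_d .
\end{equation}

\begin{Lemma}\label{lem:fibre}
We have $\mathcal F_4\le1+10t+25t^2$ and $\mathcal F_3\le1+20t+109t^2+45t^3$.
\end{Lemma}
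\begin{proof}
Contract a line $l$ of $X$, and use primes for the objects attached to the resulting surface $X'$. If $X'$ has degree $5$, it has five conic classes, with pairwise products $1$. If it has degree $4$, it has five pairs $c,\ \bar c=-K_{X'}-c$, and classes from different pairs have product $1$. In both cases, every triple with pairwise products $1$ is conjugate to $H-E_1,H-E_2,H-E_3$.

The lines of $X$ are those of $X'$, the line $l$, and the classes $c-l$. Let $u_c\in N_c$ be the difference between the fibre $(c-l)+l$ and a singular fibre on $X'$. Then
\begin{equation}\label{eq:split}
N=N'\oplus\bigoplus_c\ZZ u_c .
\end{equation}
Filter $\mathcal F=\mathcal F_d$ by the number of factors $u_c$, which we call the \emph{level}. In $\mathrm{gr}\,\mathcal F$ we have
\begin{equation}\label{eq:rels}
u_cN'_c=0,\qquad (u_a-u_b)(u_b-u_c)=0\quad\text{if }a\cdot b=b\cdot c=a\cdot c=1 .
\end{equation}
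For the standard triple, the second relation comes from the fibres $(H-E_i-l)+E_i$ of the conic class $H-l$. It implies $u_au_bu_c=0$.

Suppose $a\cdot b=1$. By \eqref{eq:rels}, $u_au_b$ is killed by $N'_a$, by $N'_b$, and by each $N'_c$ with $a\cdot c=b\cdot c=1$. These groups span $N'$. In degree $5$ this says that cross-ratios generate the units of $\cM_{0,5}$. In degree $4$ it follows by applying \eqref{eq:split} to a line orthogonal to $a$ and $b$. So $u_au_bN'=0$.

Let $d=4$. The fibration $\cM_{0,5}\to\cM_{0,4}$ gives $\mathcal F'/(N'_c)\le1+3t$. By \eqref{eq:rels}, level two is spanned by the four products $u_au_b$ with $a$ fixed, and level three vanishes. Thus
\[
\mathcal F_4\le(1+5t+6t^2)+5t(1+3t)+4t^2=1+10t+25t^2.
\]

Let $d=3$. Apply Proposition~\ref{prop:ind} and \eqref{eq:count} to a real point of $\DP_4$. Together with the bound just proved, they show that $\mathcal F'$ is the cohomology of the complement of the lines on a quartic Del Pezzo surface. The conic bundle $c$ presents this complement as a $\PP^1$-bundle over $\PP^1$ minus four points, with eight sections removed. The sections meet in four points, namely the nodes of the singular fibres of $\bar c$. By \eqref{eq:ses}, $\mathcal F'/(N'_c)\le1+7t+4t^2$.

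We claim that $u_au_{\bar a}N'=0$ as well. Let $a,b,c$ be the standard triple, and let $A,B,C$ be the fibres of $H-l$ containing $a-l,b-l,c-l$. Let $A',B',C'$ be the fibres of $2H-E_2-E_3-E_4-l$ containing $\bar a-l,b-l,c-l$. Then
\[
v=(B-C)-(B'-C')=(E_2+L_{24})-(E_3+L_{34})
\]
is a difference of two singular fibres of $H-E_4$. In $\mathcal F$ we have $(A-B)(A'-B')v=0$. The leading term of this relation is $(u_a-u_b)(u_{\bar a}-u_b)v=u_au_{\bar a}v$. The conjugates of $v$ under the stabiliser of $a$ span every $N'_e$ with $e\ne a,\bar a$. As $N'_a$ and $N'_{\bar a}$ also kill $u_au_{\bar a}$, the claim follows.

The pairs with $a\cdot b=1$ are the edges of the five-dimensional cross-polytope, whose boundary is simply connected and has ten vertices. So by \eqref{eq:rels} their products span a group with nine generators. Adding the five products $u_au_{\bar a}$, level two is $\le14t^2$.

Let $b\cdot c=1$ with $b,c\neq a,\bar a$. Multiplying \eqref{eq:rels} by $u_{\bar a}$ gives $u_au_{\bar a}u_b=u_au_{\bar a}u_c$. Hence level three is $\le5t^3$ and level four vanishes. In total,
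\[
\mathcal F_3\le(1+10t+25t^2)+10t(1+7t+4t^2)+14t^2+5t^3,
\]
which is the stated bound.
\end{proof}

By \eqref{eq:P2}, \eqref{eq:gr} and the lemma, $\mathcal A_3\le P_{\DP_3}$. This proves the theorem for $d=3$.

\subsection{Degree two}

For a triangle $\theta$, the projection $N\to\ZZ^\theta$ maps each $N_c$ to a group of rank at most one, since distinct fibres are disjoint. Taking determinants gives a map $\mathcal F_3^3\to\ZZ^{45}$.

Let $\theta=\{L_{12},L_{34},L_{56}\}$, and consider the units
\begin{gather*}
\chi=\frac{[123][456]}{[124][356]},\qquad \chi'=\frac{[137][456]}{[147][356]},\qquad u=\frac{[127][134]}{[147][123]},\\
f=\frac{[347][156]}{[147][356]},\qquad g=\frac{[567][134]}{[147][356]} .
\end{gather*}
The divisors of $u,f,g$ on the cubic surface involve only $\theta$, $L_{14}$ and the $E_i$, and $\theta$ is the only triangle among these lines. So $\tau=u\wedge f\wedge g$ maps, up to sign, to the basis vector of $\ZZ^{45}$ given by $\theta$. By Lemma~\ref{lem:fibre}, $\mathcal F_3^3\cong\ZZ^{45}$. It has a basis of conjugates of $\tau$, and the stabiliser of $\theta$ fixes the image of $\tau$ up to sign.

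The Pl\"ucker relations give $\pm u=1-\chi'/\chi$ and $1\pm\chi'\pm f\pm g=0$. By the first, $\chi\wedge u=\chi'\wedge u$ is a defining relation of $\mathcal A_2$. By the second, $\chi'\wedge f\wedge g$ is pulled back from an affine surface, so it vanishes in cohomology. It does not involve $p_2$, so by the case $d=3$ it vanishes in $\mathcal A_2$. Hence $\chi\wedge\tau=0$.

Naruki \cite{Na} showed that restricting line bundles to the triangle $\theta$ gives an isomorphism $\DP_3\cong T'_{D_4}$, with exceptional divisor $\cE_\theta$. Our $\chi$ is the cross-ratio of $p_3,p_4$ and the two vertices on $L_{34}$. It is thus the character of the root $\pm(E_3-E_4)$, and its conjugates under the stabiliser of $\theta$ span the lattice $J$ of all characters. So $J$ kills $\tau$ in $\mathrm{gr}\,\mathcal A_2$.

By Section~\ref{sec:tori}, $\mathcal A_3/(J)$ is a quotient of $\Lambda\HH^1(\PP_{D_4})$. By the proof of Lemma~\ref{lem:eck}, the Orlik--Solomon relation of every $A_2\subset D_4$ holds in it. These relations imply all others up to degree three, because the subsystems of rank at most three are products of systems of type $A$, whose Orlik--Solomon rings are quadratic. So $\mathcal A_3/(J)\le P_{\cE_\theta}$ up to degree three. By \eqref{eq:gr} and \eqref{eq:P2}, up to degree six we have
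\[
\mathcal A_2\le P_{\DP_3}\cdot(1+20t+109t^2)+45t^3P_{\cE_\theta}=P_{\DP_2}.
\]

It remains to show that $\mathcal A_2^7\otimes\QQ\neq0$. Choose seven orthogonal roots in $E_7$ (a ``Fano simplex'' of \cite{HKT}), and project $M(E_7)$ to the corresponding coordinates $\ZZ^7$. For $\Psi$ of type $D_4$, the elements of $M(\Psi)$ are constant on each of the three orthogonal frames of $\Psi$. So $M(\Psi)$ has image of rank at most one, and we get a homomorphism $\mathcal A_2\to\Lambda\ZZ^7$.

In the basis given by the seven roots, the other roots have entries $\pm\frac12$ on the complement of a line of the Fano plane, and $0$ elsewhere. A quadratic form vanishing on all of them is diagonal. It is then zero, because the incidence matrix of these complements is invertible over $\QQ$. So the squares of the other roots span the symmetric square, and $M(E_7)\to\ZZ^7$ has rank seven. Hence $\mathcal A_2^7$ has non-zero image in $\Lambda^7\ZZ^7\cong\ZZ$. \qed

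\end{document}
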